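\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Ob}{{\boldsymbol{O}}}
\newcommand{\Man}{{\sf Man}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Ff}{{\mathscr F}}
\newcommand{\Pf}{{\mathscr P}}
\newcommand{\Sf}{{\mathscr S}}
\newcommand{\Wf}{{\mathscr W}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\nn}{{\mathsf n}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ip}[2]{{\langle #1\mid #2\rangle}}
\newcommand{\Proof}{\noindent{\em Proof:} }

\begin{document}

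\title{Local physical equivalence beyond $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local physical equivalence requires that the states of a locally covariant
quantum field theory on one spacetime be weakly approximable by states on any
larger spacetime. Fewster derived it for $C^*$-algebraic theories from Fell's
theorem, leaving open the unbounded fields that occur in quantum energy
inequalities. We prove an exact version, in which states are matched on any
relatively compact region. It holds for every theory with the timeslice
property when the Cauchy surfaces are diffeomorphic to Euclidean space, and for
the Hadamard states on the Wick polynomials of the scalar field in every
topology. We also show that the $C^*$-algebraic theorem is false for general
$*$-algebras, by an example that disproves a conjecture of Hollands and Ruan.
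Finally, in static spacetimes, we determine exactly which quasifree Hadamard
states extend from the whole of a diamond: they are those whose regularised
two-point function is smooth up to the boundary.
\end{abstract}

\section{Introduction}

In the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, a quantum field
theory is specified on all globally hyperbolic spacetimes together. An embedding
of a spacetime $\Mb$ in another, $\Nb$, embeds the corresponding algebras, so
states pull back from $\Nb$ to $\Mb$. Not every physical state on $\Mb$ arises
in this way. In a study of quantum energy inequalities, Fewster~\cite{F07}
proposed that those which do should be weak-$*$ dense, and called this property
{\em local physical equivalence}. He showed that it makes sharp quantum
inequalities locally covariant. He also proved it for $C^*$-algebraic theories
whose state spaces are closed under operations and contain states with faithful
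GNS representations~\cite[Prop.~4.3]{F07}. This covers the Weyl algebra (see
also~\cite{SandersThesis}). However, the proof rests on Fell's
theorem~\cite{Fell}, and does not apply to the algebra of Wick polynomials,
where the stress-energy tensor is found. The problem for such algebras was left
open in~\cite{F07}, and we know of no later treatment.

After recalling the framework in Sect.~\ref{sect:frame}, we show in
Sect.~\ref{sect:exact} that more is true than was asked. A state on $\Mb$ can be
reproduced {\em exactly}, on any relatively compact region, by a state on $\Nb$.
Theorem~\ref{thm:timeslice} proves this for every theory with the timeslice
property, free or interacting, if both spacetimes have Cauchy surfaces
diffeomorphic to $\RR^{d-1}$. The method is the spacetime deformation of
Fulling, Narcowich and Wald~\cite{FNW}, as developed
in~\cite{Verch01,Sanders09,FV12,F15}, arranged here so as to fix a given region.
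Theorem~\ref{thm:scalar} removes the topological restriction for the Hadamard
states on the Wick polynomials of the scalar field. Its proof uses a local
exchange of two fields, which is due to Fewster~\cite{F25a}, who introduced it
to prepare Hadamard product states on one fixed spacetime. (Earlier examples of
such states were given by Sanders~\cite{Sanders23}.) What we add to that idea is
that the second field need only be defined on the smaller spacetime.

It is natural to ask whether the $C^*$-hypothesis can simply be deleted from the
theorem of~\cite{F07}. Section~\ref{sect:Fell} shows that it cannot, even for a
simple algebra with the timeslice property and a state space consisting of
Hadamard states. The example is built on the quantum moment problem of
Woronowicz~\cite{Wor}. It also disproves the conjecture of Hollands and
Ruan~\cite{HR} that every Hadamard state is locally given by a density matrix in
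a quasifree Hadamard representation.

In Sect.~\ref{sect:boundary} we ask when the passage to a relatively compact
region can be avoided. Obstructions are known: for instance, pure states on a
double cone are singular at its boundary~\cite{FV13}. For quasifree states on a
diamond in a static spacetime, Theorem~\ref{thm:boundary} shows that lack of
smoothness at the boundary is the {\em only} obstruction. This is the hardest of
our results, and an elliptic estimate needed for it is deferred to
Appendix~\ref{appx}. We have not obtained it for general metrics or for states
that are not quasifree.

\section{Framework of locally covariant QFT}\label{sect:frame}

\subsection{Theories and state spaces}

The objects of the category $\Man$ are connected, oriented and time-oriented
globally hyperbolic spacetimes of a fixed dimension $d\ge2$, with signature
$+-\cdots-$. Its morphisms are the isometric embeddings that preserve the
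orientations and have causally convex image. Cauchy surfaces are understood to
be smooth and spacelike. We use two results of Bernal and S\'anchez~\cite{BS}.
Every Cauchy surface $\Sigma$ is the level $t=0$ of an orthogonal splitting
$\RR\times\Sigma$ of the spacetime in which all levels of $t$ are Cauchy
surfaces. Every compact acausal spacelike hypersurface with boundary is
contained in a Cauchy surface.

A {\em region} is a nonempty, connected, open, causally convex subset, regarded
as a spacetime. Every compact set lies in a relatively compact region. A
morphism, or a region, is {\em Cauchy} if its image contains a Cauchy surface.
We write $D(U)$ for the Cauchy development of $U$.

A {\em theory} is a functor $\Af$ from $\Man$ to the unital topological
$*$-algebras, assigning an injective homomorphism $\alpha_\psi$ to each
$\psi:\Mb\to\Nb$. Put $\psi^*\omega=\omega\circ\alpha_\psi$. A {\em state space}
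assigns to each $\Mb$ a convex set $\Sf(\Mb)$ of continuous states on
$\Af(\Mb)$, with $\psi^*\Sf(\Nb)\subset\Sf(\Mb)$. It is {\em closed under
operations} if it contains, along with $\omega$, all the states
$\omega(Y^*\cdot Y)/\omega(Y^*Y)$. The pair $(\Af,\Sf)$ has the {\em timeslice
property} if, for every Cauchy morphism, $\alpha_\psi$ is an isomorphism and
$\psi^*\Sf(\Nb)=\Sf(\Mb)$. We call $\Af$ {\em locally generated} if each element
of $\Af(\Mb)$ comes from the algebra of a relatively compact region.

\subsection{The scalar field and its Wick polynomials}

Let $P=\Box+m^2+\xi R$. Its Green operators $E^\pm$ obey
$\supp E^\pm f\subset J^\pm(\supp f)$, and we set $E=E^--E^+$ and
$E(f,h)=\int fEh$. The polynomial algebra $\Pf(\Mb)$ is generated by elements
$\varphi(f)$, linear in $f\in C_0^\infty(\Mb)$, subject to
\[
\varphi(f)^*=\varphi(\bar f),\qquad \varphi(Pf)=0,\qquad
[\varphi(f),\varphi(h)]=iE(f,h)\II .
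\]
A state on it is {\em Hadamard} if its $n$-point functions $\omega_n$ are
distributions and the wave-front set of $\omega_2$ lies in
${\cal N}^+\times{\cal N}^-$, where ${\cal N}^\pm$ are the two cones of nonzero
null covectors. We rely on the following standard facts.

First, quasifree Hadamard states exist on every spacetime~\cite{FNW}. The
two-point functions of any two Hadamard states differ by a smooth function, and
the truncated $n$-point functions with $n\neq2$ are smooth~\cite{Sanders10}.
Second, the Hadamard condition propagates from any Cauchy region to the whole
spacetime. This is also true for multiplets governed by a real, formally
symmetric, normally hyperbolic operator~\cite{SV,F25b}.

Third, $\Pf$ is contained in the theory $\Wf$ of Wick polynomials~\cite{HW}.
Elements of $\Wf(\Mb)$ are finite sums of normal ordered products
${:}\varphi^{\otimes n}(t_n){:}$, where $t_n$ is a compactly supported symmetric
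distribution on $\Mb^n$ obeying a wave-front condition. Such a sum vanishes
precisely when every $t_n$ annihilates all tensor products of smooth solutions.
In particular $\Wf$ is locally generated. Restriction to $\Pf(\Mb)$ is a
bijection from the continuous states on $\Wf(\Mb)$ to the Hadamard
states~\cite[Thm.~III.1]{HR},~\cite{Sanders10}. We identify the two and denote
this state space by $\Sf_H$; it is the one used in~\cite[App.~A]{F07}. It is
closed under operations, and $(\Wf,\Sf_H)$ has the timeslice property~\cite{CF}.
Some of these references are written for $d=4$, but our arguments make no use of
the dimension.

\section{Exact local physical equivalence}\label{sect:exact}

\begin{Def}
A state space $\Sf$ respects {\em local physical equivalence} along
$\psi:\Mb\to\Nb$ if $\psi^*\Sf(\Nb)$ is weak-$*$ dense in $\Sf(\Mb)$. It
respects {\em exact} local physical equivalence along $\psi$ if
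\[
(\psi\circ\iota)^*\Sf(\Nb)=\iota^*\Sf(\Mb)
\]
for the inclusion $\iota:\Ob\to\Mb$ of every relatively compact region.
\end{Def}
The first notion is that of~\cite{F07}. For a locally generated theory it follows
from the second, because any finite set of observables comes from a single
relatively compact region.

\subsection{Theories with the timeslice property}

\begin{Lem}\label{lem:deform}
Suppose $(\Af,\Sf)$ has the timeslice property, and let $\psi_j:\Mb\to\Nb_j$,
$j=1,2$, be morphisms. Let $U$ be a connected, relatively compact open subset of
a Cauchy surface $\Sigma$ of $\Mb$. Suppose that $\psi_j$ maps a neighbourhood
of $\overline U$ in $\Sigma$ into a Cauchy surface $\Sigma_j$ of $\Nb_j$, and
that $F\circ\psi_1=\psi_2$ on that neighbourhood for some orientation-preserving
diffeomorphism $F:\Sigma_1\to\Sigma_2$. Then there is an isomorphism
$\beta:\Af(\Nb_1)\to\Af(\Nb_2)$ with
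\[
\beta^*\Sf(\Nb_2)=\Sf(\Nb_1),\qquad
\beta\circ\alpha_{\psi_1\circ\iota}=\alpha_{\psi_2\circ\iota},
\]
where $\iota:D(U)\to\Mb$ is the inclusion.
\end{Lem}
\Proof Use $F$ and Gaussian normal coordinates to identify a neighbourhood of
$\Sigma_1$ with one of $\Sigma_2$. There the metrics are $g_j=d\tau^2-h_j$. The
identification takes $\psi_1$ to $\psi_2$ near $\overline U$, so $h_1=h_2$ near
$B_j=\psi_j(\overline U)$. Choose a smooth function $\theta$ with values in
$[0,1]$, vanishing near $B_j$ and equal to $1$ wherever $h_1\neq h_2$. Then
\[
g_1-\theta h_2=g_2-\theta h_1 .
\]
Multiplying $\theta h_{3-j}$ by a cutoff equal to $1$ near $\Sigma_j$, we obtain
a nonnegative tensor $\gamma_j$ on $\Nb_j$ that vanishes near $B_j$. For any
smooth $\chi:\Nb_j\to[0,1]$, the metric $g_j-\chi\gamma_j$ is Lorentzian and its
causal cones lie within those of $g_j$. Cauchy surfaces and causally convex sets
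for $g_j$ therefore retain these properties for the new metric.

Let $\Nb_j'$ carry the metric $g_j-\gamma_j$. Then $\Nb_1'$ and $\Nb_2'$ contain
isometric neighbourhoods of $\Sigma_1$ and $\Sigma_2$. The Cauchy development of
the surface within this common neighbourhood is a Cauchy region of both
spacetimes. (It is causally convex because a causal curve that left and
re-entered it could be extended to meet the Cauchy surface twice.)

Next we connect $\Nb_j$ to $\Nb_j'$. Split $\Nb_j=\RR\times\Sigma_j$ with
$\Sigma_j=\{t=0\}$ and define, using the metric $g_j$,
\[
R^-=\{t<-\epsilon\}\cup I^-(\{\epsilon\}\times B_j),\qquad
R^+=\{t>\epsilon\}\cup I^+(\{-\epsilon\}\times B_j).
\]
These are open past and future sets containing $B_j$, and each contains a Cauchy
surface. For small $\epsilon>0$, the tensor $\gamma_j$ vanishes on
$R^\pm\cap\{|t|\le\epsilon\}$. Let $\Nb_j''$ carry the metric
$g_j-\chi(t)\gamma_j$, where $\chi=0$ for $t\le-\epsilon$ and $\chi=1$ for
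$t\ge\epsilon$. The inclusions
\[
\Nb_j\leftarrow R^-\rightarrow\Nb_j''\leftarrow R^+\rightarrow\Nb_j'
\]
are then Cauchy morphisms.

Altogether we have a chain of Cauchy morphisms joining $\Nb_1$ to $\Nb_2$. It
induces an isomorphism $\beta$ that matches the state spaces. Split $\Mb$ with
$\Sigma=\{t=0\}$. For small $\delta$, the maps $\psi_j$ embed the region
$D(U)\cap\{|t|<\delta\}$ in every member of the chain, compatibly with all its
morphisms. The required identity thus holds on the algebra of this region, which
is a Cauchy region of $D(U)$. $\square$

\begin{Thm}\label{thm:timeslice}
Suppose $(\Af,\Sf)$ has the timeslice property and $\Mb$ has Cauchy surfaces
diffeomorphic to $\RR^{d-1}$. Let $\psi_j:\Mb\to\Nb_j$ be morphisms into
spacetimes whose Cauchy surfaces are diffeomorphic as oriented manifolds. Then
\[
(\psi_1\circ\iota)^*\Sf(\Nb_1)=(\psi_2\circ\iota)^*\Sf(\Nb_2)
\]
for every relatively compact region $\iota:\Ob\to\Mb$. In particular, $\Sf$
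respects exact local physical equivalence along every morphism between
spacetimes with Cauchy surfaces diffeomorphic to $\RR^{d-1}$.
\end{Thm}
\Proof Let $\Sigma$ be a Cauchy surface of $\Mb$. The compact set
$J(\overline\Ob)\cap\Sigma$ lies in an open ball $U$, so $\Ob\subset D(U)$. Take
a closed ball $C\subset\Sigma$ containing $\overline U$ in its interior. By
causal convexity, $\psi_j(C)$ is acausal, and so it lies in a Cauchy surface
$\Sigma_j$. Any two orientation-preserving embeddings of a closed ball in a
connected oriented manifold of the same dimension differ by an
orientation-preserving diffeomorphism~\cite{Palais}. We may therefore choose
$F:\Sigma_1\to\Sigma_2$ with $F\circ\psi_1=\psi_2$ on $C$, and apply
Lemma~\ref{lem:deform}. For the last assertion take $\psi_1$ to be the identity.
$\square$

Thus the states available in a small laboratory can depend on the surrounding
universe only through its spatial topology. We will see in
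Sect.~\ref{sect:Fell} that such dependence can occur.

\subsection{The scalar field in arbitrary topology}

For the Hadamard states, the topology plays no role.

\begin{Thm}\label{thm:scalar}
The state space $\Sf_H$ of $\Wf$ respects exact local physical equivalence, and
hence local physical equivalence, along every morphism. More precisely, let
$\Mb$ be a region of $\Nb$ and $\Ob$ a relatively compact region of $\Mb$. There
is a compact set $Z\subset\Mb$ such that, for all $\omega\in\Sf_H(\Mb)$ and
$\omega_0\in\Sf_H(\Nb)$, some $\omega'\in\Sf_H(\Nb)$ agrees with $\omega$ on
$\Wf(\Ob)$ and with $\omega_0$ on every region causally disjoint from $Z$. If
$\omega$ and $\omega_0$ are quasifree, then $\omega'$ can be taken quasifree.
\end{Thm}
\Proof Hadamard states are determined by their restrictions to the polynomial
algebra, so we may work with $\Pf$. The coupling below is that of~\cite{F25a},
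and $\vartheta$ is the scattering map of~\cite{FV20}.

Split $\Mb$ with time coordinate $t$ and choose $t_1<t_2<\inf_\Ob t$. Let
$\theta(t)$ be smooth, equal to $\pi/2$ for $t\le t_1$ and to $0$ for
$t\ge t_2$. Let $\kappa\in C_0^\infty(\Mb;\RR)$ equal $1$ near the compact set
$J^-_\Mb(\overline\Ob)\cap\{t\ge t_1\}$. Put $A=\kappa\,d\theta$ and
$Z=\supp A$. On two-component functions on $\Nb$, define
\[
Q=(\nabla^\mu-jA^\mu)(\nabla_\mu-jA_\mu)+m^2+\xi R,\qquad
j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
This operator is real, formally symmetric and normally hyperbolic, and $V=Q-P$
is supported in $Z$. The sets $\Nb^\pm=\Nb\setminus J^\mp(Z)$ are Cauchy
regions on which $Q=P$. Causal convexity of $\Mb$ gives $\Ob\subset\Nb^+$.

On test functions define $\vartheta=PE_Q^-=1-VE_Q^-$. Its transpose is
$\vartheta^t=1-E_Q^+V$, which acts continuously on smooth functions. We have
$\vartheta Q=P$, and $\vartheta f=f$ if $f$ is supported in $\Nb^-$. From
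$E^-\vartheta=E_Q^-$ and $\vartheta^tE^+=E_Q^+$ we also obtain
\begin{equation}\label{eq:sympl}
\vartheta^tE\vartheta=\vartheta^tE_Q^--E_Q^+\vartheta=E_Q^--E_Q^+=E_Q .
\end{equation}

For $h\in C_0^\infty(\Nb^+)$, write $\vartheta(h,0)=(\vartheta_1h,\vartheta_2h)$.
The key point is that $\vartheta_2h$ is supported in $Z\subset\Mb$. We may
therefore set
\[
\gamma(\varphi(h))=\varphi_\Nb(\vartheta_1h)\otimes\II
+\II\otimes\varphi_\Mb(\vartheta_2h).
\]
On $\Nb^+$ we have $Q=P$ and $E_Q=E$. Hence $\vartheta Q=P$ and
\eqref{eq:sympl} show that this prescription respects the field equation and
the commutation relations. It defines a $*$-homomorphism
$\gamma:\Pf(\Nb^+)\to\Pf(\Nb)\otimes\Pf(\Mb)$. Put
$\omega'=(\omega_0\otimes\omega)\circ\gamma$. This is a state with
distributional $n$-point functions, and it is quasifree if $\omega_0$ and
$\omega$ are.

Let $H$ be the two-point function of $\omega_0$. The form
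$H_Q=(H\oplus H)(\vartheta\,\cdot\,,\vartheta\,\cdot)$ is a two-point function
for the operator $Q$ which coincides with $H\oplus H$ on $\Nb^-$. It therefore
obeys the Hadamard condition everywhere. Now $\omega_2-H$ is smooth on
$\Mb\times\Mb$, the one-point functions are smooth, and $\vartheta^t$ preserves
smoothness. So $\omega'_2$ differs by a smooth function from the $(1,1)$
component of $H_Q$ on $\Nb^+$. Thus $\omega'$ is Hadamard, and it extends to a
Hadamard state on $\Nb$ by the timeslice property.

If $\supp h$ is causally disjoint from $Z$, then $\vartheta(h,0)=(h,0)$, which
gives the agreement with $\omega_0$. If $\supp h\subset\Ob$, put $u=E^-_\Mb h$.
Since $A=d\theta$ near $\supp u$, and $\theta=0$ on $\Ob$, the advanced solution
$E_Q^-(h,0)$ is given in $\Mb$ by $e^{j\theta}(u,0)=(u\cos\theta,u\sin\theta)$.
Hence
\[
\vartheta_1h=P(u\cos\theta),\qquad \vartheta_2h=h-P\big(u(1-\sin\theta)\big).
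\]
Both functions to which $P$ is applied vanish for $t\le t_1$, and so have compact
support in $\Mb$. It follows that $\gamma(\varphi(h))=\II\otimes\varphi_\Mb(h)$,
so $\omega'$ agrees with $\omega$ on $\Ob$. $\square$

\subsection{Quantum inequalities}

Theorem~\ref{thm:scalar} makes Props.~4.4--4.7 of~\cite{F07} available for Wick
polynomials. In particular, the sharp state-independent lower bound on any
average of the stress-energy tensor is locally covariant. Exactness also allows
us to discard the continuity hypotheses of Props.~4.5 and~4.6(b) there.

We recall the terminology. A locally covariant field $\Phi$ with smearing fields
$\Ff$ consists of maps $\Phi_\Mb:\Ff(\Mb)\to\Af(\Mb)$ with
$\alpha_\psi\Phi_\Mb(f)=\Phi_\Nb(\psi_*f)$. A locally covariant difference
quantum inequality is a bound
\[
\omega(\Phi_\Mb(f))-\omega_0(\Phi_\Mb(f))\ge-\omega(\QQ_\Mb(f,\omega_0))
\qquad(\omega,\omega_0\in\Sf(\Mb)),
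\]
where $\alpha_\psi\QQ_\Mb(f,\psi^*\omega_0)=\QQ_\Nb(\psi_*f,\omega_0)$. It is
{\em trivial} on $\Mb$ if, for each $f$ and $\omega_0$, there is a constant $C$
with $|\omega(\Phi_\Mb(f))|\le C(1+|\omega(\QQ_\Mb(f,\omega_0))|)$ for all
$\omega$.

\begin{Prop}
Suppose that $\Sf$ respects exact local physical equivalence along
$\psi:\Mb\to\Nb$, and that each $f\in\Ff(\Mb)$ is the push-forward of some
$f_0\in\Ff(\Ob)$, with $\Ob$ a relatively compact region. Then:

(a) $\Phi_\Mb(f)$ and $\Phi_\Nb(\psi_*f)$ have the same set of expectation
values, without taking closures;

(b) if $\QQ=\widetilde\QQ\II$ is scalar, the absolute bound
$\inf_{\omega_0}\big(\widetilde\QQ_\Mb(f,\omega_0)-\omega_0(\Phi_\Mb(f))\big)$
is unchanged when $(\Mb,f)$ is replaced by $(\Nb,\psi_*f)$;

(c) if $\QQ$ is trivial on $\Nb$, it is trivial on $\Mb$.
\end{Prop}
\Proof By covariance, each of the numbers $\omega(\Phi(f))$,
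$\omega_0(\Phi(f))$ and $\omega(\QQ(f,\omega_0))$ can be computed in $\Ob$ from
$f_0$ and the restrictions of $\omega$ and $\omega_0$. These restrictions range
over the same set whether we start from $\Mb$ or from $\Nb$. $\square$

\section{The failure of Fell's theorem}\label{sect:Fell}

We now show that the hypotheses of~\cite[Prop.~4.3]{F07} are insufficient for
$*$-algebras. Let ${\cal A}_1$ be the unital $*$-algebra generated by $a$, with
$[a,a^*]=\II$, and put
\[
\nn=a^*a,\qquad B=(\nn-\II)(\nn-2\II).
\]
The element $B$ is nonnegative in the Schr\"odinger representation, where $\nn$
has integer spectrum. It is known that ${\cal A}_1$ has states which violate
inequalities of this kind~\cite{Wor}, and that $B$ is not a sum of
squares~\cite{FS}. For completeness we give an explicit state.

\begin{Lem}\label{lem:rho}
There is a state $\rho$ on ${\cal A}_1$ with $\rho(a)=0$ and $\rho(B)<-1/5$.
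\end{Lem}
\Proof Put $q=10^6$, $n_k=q^k$ and $\mu_k=q^{-2k-k^2/2}$. For a polynomial $p$,
let
\[
\ell(p)=p(3/2)+\sum_{k\ge1}\mu_kp(n_k).
\]
Each $X\in{\cal A}_1$ is uniquely a finite sum
$\sum_{r\ge0}a^rp_r(\nn)+\sum_{r\ge1}a^{*r}p_{-r}(\nn)$, and we define
$\rho(X)=\ell(p_0)/\ell(1)$. Then $\rho(a)=0$. Also $\ell(1)<1.001$ and
$\ell(1)\rho(B)\le-1/4+\sum_kq^{-k^2/2}<-0.248$, so $\rho(B)<-1/5$.

Writing $(x)_r=x(x-1)\cdots(x-r+1)$, we have
\[
\ell(1)\rho(X^*X)=\sum_{r\ge0}\ell\big((x)_r|p_r|^2\big)
+\sum_{r\ge1}\ell\big((x+r)_r|p_{-r}|^2\big).
\]
The only negative contributions come from the point $x=3/2$ in terms of the
first sum with $r\ge3$. As $|(3/2)_r|\le r!$, it is enough to show that
\begin{equation}\label{eq:interp}
r!\,|p(3/2)|^2\le\sum_{k\ge r-2}\mu_k(n_k)_r|p(n_k)|^2\qquad(r\ge3)
\end{equation}
for every polynomial $p$. Lagrange interpolation at sufficiently many
consecutive nodes $n_{r-2},n_{r-1},\ldots$ gives $p(3/2)=\sum_kL_kp(n_k)$. With
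$i=k-r+2$,
\[
|L_k|\le\prod_{l\neq k}\frac{n_l}{|n_l-n_k|}
\le q^{-i(i+1)/2}\prod_{l\ge1}(1-q^{-l})^{-2}\le2q^{-i(i+1)/2}.
\]
Since $(n_k)_r\ge r!\,(n_k/r)^r$, we find
\[
\sum_k\frac{r!\,L_k^2}{\mu_k(n_k)_r}
\le4r^rq^{-(r-2)^2/2}\sum_{i\ge0}q^{-i-i^2/2}\le8r^r\,10^{-3(r-2)^2}<1 ,
\]
and \eqref{eq:interp} follows from the Cauchy--Schwarz inequality. $\square$

Any real test functions $f,g$ on $\Mb$ with $E(f,g)=1$ determine a copy of
${\cal A}_1$ in $\Pf(\Mb)$, through $a=(\varphi(f)+i\varphi(g))/\sqrt2$. Such
pairs exist in every region. Let $B_{f,g}$ be the corresponding image of $B$,
and define
\[
\Sf_+(\Mb)=\{\omega\in\Sf_H(\Mb):\ \omega(Y^*B_{f,g}Y)\ge0
\text{ for all $Y\in\Wf(\Mb)$ and all such $f,g$}\}.
\]
This set is convex and closed under operations. It contains every quasifree
Hadamard state. Indeed, the GNS representation of $\Wf(\Mb)$ in such a state acts
on finite-particle vectors of a Fock space, where $\varphi(f)$ and $\varphi(g)$
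generate a regular representation of the Weyl relations. There $B_{f,g}\ge0$ by
the Stone--von Neumann theorem.

\begin{Thm}\label{thm:Fell}
(a) For any $\Mb$ and any real $f,g$ with $E(f,g)=1$, there is
$\omega\in\Sf_H(\Mb)$ with $\omega(B_{f,g})<-1/5$. On a region containing the
supports of $f$ and $g$, this state is not given by a density matrix in the GNS
representation of any quasifree Hadamard state. Nor is it a weak-$*$ limit of
such states.

(b) Let $\Sf(\Mb)=\Sf_+(\Mb)$ if $\Mb$ has compact Cauchy surfaces, and
$\Sf(\Mb)=\Sf_H(\Mb)$ otherwise. Then $\Sf$ is a nonempty state space for $\Wf$,
closed under operations and with the timeslice property, and every $\Wf(\Mb)$ is
simple. However, local physical equivalence fails along every morphism from a
spacetime with noncompact Cauchy surfaces to one with compact Cauchy surfaces.
\end{Thm}
\Proof (a) For a test function $h$, put $h_\parallel=E(h,g)f-E(h,f)g$ and
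$h_\perp=h-h_\parallel$. Then $E(h_\perp,f)=E(h_\perp,g)=0$ and
$(Ph)_\parallel=0$. Hence
\[
\varphi(h)\mapsto\varphi(h_\parallel)\otimes\II+\II\otimes\varphi(h_\perp)
\]
defines a $*$-homomorphism $\Pf(\Mb)\to{\cal A}_1\otimes\Pf(\Mb)$. Let $\omega$
be the pull-back of $\rho\otimes\omega_0$, where $\omega_0$ is a quasifree
Hadamard state with two-point function $H$. The $n$-point functions of $\omega$
are distributions, and
\[
\omega_2(h,h')=\rho\big(\varphi(h_\parallel)\varphi(h'_\parallel)\big)
+H(h_\perp,h'_\perp).
\]
This differs from $H$ by a smooth kernel, because $Ef$, $Eg$ and the contractions
of $H$ with $f$ or $g$ are smooth. So $\omega$ is Hadamard, and
$\omega(B_{f,g})=\rho(B)<-1/5$. The remaining assertions hold because $B_{f,g}$
is nonnegative in the representations concerned.

(b) Pull-backs preserve the condition defining $\Sf_+$. For a Cauchy morphism
the converse also holds, since every $B_{f,g}$ then lies in the image and comes
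from an element of the same form. Suppose $\psi:\Mb\to\Nb$ and $\Mb$ has a
compact Cauchy surface. Projecting its image along a timelike vector field onto a
Cauchy surface of $\Nb$ gives a set that is both open and compact, so $\Nb$ also
has compact Cauchy surfaces. Cauchy morphisms preserve the diffeomorphism type of
the Cauchy surfaces. Thus $\Sf$ is a state space with the timeslice property.

If $X\in\Wf(\Mb)$ is nonzero, with top term ${:}\varphi^{\otimes n}(t_n){:}$, its
iterated commutator with $\varphi(f_1),\ldots,\varphi(f_n)$ is a nonzero multiple
of $t_n(Ef_1\otimes\cdots\otimes Ef_n)\II$. This is nonzero for suitable $f_k$,
as every smooth solution agrees with some $Ef$ near a given compact set. So
$\Wf(\Mb)$ is simple.

Finally, for a morphism of the stated type, all states in $\psi^*\Sf(\Nb)$ are
nonnegative on $B_{f,g}$. The state of part (a) belongs to $\Sf(\Mb)$ and is not
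in their closure. $\square$

Part (a) disproves the conjecture in Remark~4 following Theorem~III.1
of~\cite{HR}. It shows that Verch's local quasiequivalence theorem for quasifree
states~\cite{Verch94} does not extend to all Hadamard states, and that Fell's
theorem fails for $\Wf(\Mb)$. Part (b) shows that Theorem~\ref{thm:timeslice}
needs a topological hypothesis. Moreover, $f+ig\mapsto B_{f,g}$ is a locally
covariant (nonlinear) field whose sharp lower bound relative to $\Sf$ is not
locally covariant.

\section{Extension from the whole of a diamond}\label{sect:boundary}

In Theorem~\ref{thm:scalar} one cannot take $\Ob=\Mb$: displacing a Hadamard
state by a solution that blows up at the boundary of $\Mb$ gives a state with no
Hadamard extension. We now identify the states for which no shrinking is needed.

Let $\Nb=\RR\times\Sigma$ be static, with metric $\beta^2(dt^2-h)$, where $\beta$
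and $h$ are independent of $t$ and $\Sigma=\{t=0\}$ is a Cauchy surface. Let
$U\subset\Sigma$ be the interior of a compact connected submanifold of full
dimension with smooth boundary, and put $\Mb=D(U)$. Double cones in Minkowski
space are examples. Let $H$ be any Hadamard two-point function on $\Nb$.

\begin{Thm}\label{thm:boundary}
A quasifree Hadamard state $\omega$ on $\Mb$ is the restriction of a Hadamard
state on $\Nb$ if and only if $\omega_2-H$ extends to a smooth function on
$\Nb\times\Nb$. The extension can then be chosen quasifree.
\end{Thm}
Necessity is clear. For sufficiency, the difficulty is to extend $\omega_2-H$
without losing positivity, given that there is no margin between $\Mb$ and its
complement in which to make corrections. We first extend positivity alone, by an
iteration of Nash--Moser type, and afterwards restore the commutation relations.

\subsection{Reduction to forms on a Cauchy surface}

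We may assume that $\Sigma$ is compact. Otherwise, choose a compact connected
submanifold $C$ with boundary containing $\overline U$ in its interior, and
extend $\beta$ and $h$ from $C$ to its double. An extension of $\omega$ to the
resulting static spacetime restricts to $D({\rm int}\,C)$. Since $\Mb$ is
relatively compact in that region, Theorem~\ref{thm:scalar} then gives an
extension to $\Nb$.

Rescaling the field by $\beta^{(d-2)/2}$ turns its equation into
$(\partial_t^2+L)\varphi=0$, where $L=-\triangle_h+v$ with $v$ smooth and real.
Put $\Lambda=\max(L,1)^{1/2}$ and $\|f\|_k=\|\Lambda^kf\|_{L^2}$. We smear the
field and its momentum with the two components of $f=(f_0,f_1)$, taken from
\[
\Dc=C^\infty(\Sigma;\CC^2)\qquad\text{or}\qquad\Dc_U=C_0^\infty(U;\CC^2).
\]
Set
\[
Kf=2^{-1/2}(\Lambda^{-1/2}f_0+i\Lambda^{1/2}f_1),\qquad
\lambda_0(f,g)=\ip{Kf}{Kg}.
\]
We abbreviate forms of this kind as $K^*K$. The form $\lambda_0$ defines a
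quasifree Hadamard state: it is the usual positive-frequency state, modified in
finitely many modes. Quasifree Hadamard states on $\Nb$ correspond to the
positive forms on $\Dc$ that differ from $\lambda_0$ by a smooth real kernel.
The state $\omega$ gives a positive form $\lambda$ on $\Dc_U$, and
$\lambda-\lambda_0$ has a real kernel that is smooth on
$\overline U\times\overline U$.

For a form $e$ on $\Dc$ or $\Dc_U$, let $|e|_k$ be the least constant such that
$|e(f,g)|\le|e|_k\|f\|_{-k}\|g\|_{-k}$. We call $e$ {\em smooth} if all $|e|_k$
are finite; equivalently, its kernel is smooth (up to the boundary, in the case
of $\Dc_U$). Fix a real extension operator $\Ec$, bounded from $H^k(U)$ to
$H^k(\Sigma)$ for all $k\ge0$~\cite[Ch.~VI]{Stein}. Its transpose $X$ is the
identity on $\Dc_U$, and maps $H^{-k}(\Sigma)$ boundedly into the closure of
$\Dc_U$ in that space.

Our smoothing operators are built from the function
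\[
J(x)=c\int_x^\infty\exp(-y^{1/2}-y^{-1/2})\,dy,\qquad J(0)=1 .
\]
For $0<\tau<1$, the operator $J_\tau=J(\tau\Lambda)$ obeys
\begin{equation}\label{eq:J}
0\le J_\tau\le1,\qquad\|\Lambda^kJ_\tau\|\le C_k\tau^{-k},\qquad
\|(1-J_\tau)\Lambda^{-k}\|\le C_k\tau^k .
\end{equation}
Although $J_\tau$ is nonlocal, it hardly alters the restriction to $U$ of
positive-frequency data that are smooth on $\overline U$. The precise statement,
proved in Appendix~\ref{appx}, is as follows.

\begin{Lem}\label{lem:ucp}
There is an integer $A_0$ such that, for all $n\ge1$, $0<\tau<1$ and
$u\in L^2(\Sigma)$,
\[
\|K^*(1-J_\tau)u\|_{H^2(U)}\le
C_n\tau^n\big(\|u\|+\|K^*u\|_{H^{A_0n}(U)}\big).
\]
\end{Lem}

\subsection{Extension of positivity}

By a {\em perturbation} we mean a linear map $S$ from $\Dc$ to a Hilbert space
$L^2(\Sigma)\oplus\HH$, with first component $S^0$, such that
\[
[S]_k=\sup_{f\neq0}\frac{\|Sf\|+\|S^0f\|_k}{\|f\|_{-k}}<\infty
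\qquad\text{for all $k\ge1$}.
\]
Put $K_S=K+S$, with $K$ taking values in the first summand. The form $K_S^*K_S$
is positive and differs from $\lambda_0$ by a smooth form. On $\Dc_U$ we define
the error $e_S=\lambda-K_S^*K_S$, for which
\begin{equation}\label{eq:apriori}
|e_S|_k\le C_k(1+[S]_{k+1})^2 .
\end{equation}
Here and below, constants may depend on $\lambda$ but not on $S$ or $\tau$. Our
aim is to find $S$ with $e_S=0$.

\begin{Lem}\label{lem:step}
There is an integer $A\ge1$ with the following property. For every perturbation
$S$ and $0<\tau<1$ there is, after enlarging $\HH$, a perturbation $\delta$ such
that, for all $k,n\ge1$,
\[
[\delta]_k\le C_k\tau^{-2k}|e_S|_2^{1/2},\qquad
|e_{S+\delta}|_2\le C_n\tau^n(1+[S]_{An})^2 .
\]
\end{Lem}
\Proof Write $e=e_S$. We first dominate $e$ by a positive smooth form. Let $P_i$
be the spectral projection of $\Lambda$ for $[2^i,2^{i+1})$, and regard
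$\tilde e=e(X\cdot,X\cdot)$ as an operator. Put
\[
s=\sum_{i\ge0}\Big(\sum_{j\ge0}\|P_i\tilde eP_j\|\Big)P_i ,\qquad s(f)=s(f,f).
\]
Since $\|P_i\tilde eP_j\|\le2^{-k(i+j)}|\tilde e|_k$, we have
\begin{equation}\label{eq:s}
-s\le e\le s\ \text{ on $\Dc_U$},\qquad
|s|_k\le C_k|e|_{2k}\le C'_k(1+[S]_{2k+1})^2\quad(k\ge1).
\end{equation}

Next we make an exact correction, whose values need not be smooth. Let ${\cal Z}$
be the Hilbert space obtained by completing $\Dc_U$, modulo null vectors, in the
form $q=\lambda+s$. On ${\cal Z}$ we have $s(f,g)=q(f,Tg)$ for an operator
$0\le T\le1$. As $K_S^*K_S=q-s-e\le q$, the map $K_S$ extends to a contraction on
${\cal Z}$. Define $r=-K_ST$. The inequalities $T^2\le T$ and $(1-T)^2\le1-T$
give
\[
\|rf\|^2\le s(f),\qquad\|(K_S+r)f\|^2\le\lambda(f,f).
\]
Moreover $\ip{K_Sf}{rg}=-s(f,g)+(s+e)(f,Tg)$. Since $0\le s+e\le2s$ and
$s(Tg)\le s(g)$, it follows that
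\begin{equation}\label{eq:cross}
|\ip{K_Sf}{rg}|\le3s(f)^{1/2}s(g)^{1/2}.
\end{equation}
Consequently the form
\[
\nu=\lambda-(K_S+r)^*(K_S+r)=e-K_S^*r-r^*K_S-r^*r
\]
obeys $0\le\nu\le7s$.

Now we smooth the values of $r$. Let $\hat J=J_\tau\oplus1$. Because $\hat J$ is
a contraction, the form $\nu+r^*(1-\hat J^2)r$ is positive, and so equals
$r'^*r'$ for a map $r'$ into a new Hilbert space. Adjoin this space to $\HH$ and
put $\delta_0=\hat Jr\oplus r'$. Then, on $\Dc_U$,
\begin{equation}\label{eq:err}
\delta_0^*\delta_0=r^*r+\nu\le8s,\qquad
\lambda-(K_S+\delta_0)^*(K_S+\delta_0)=K_S^*(1-\hat J)r+r^*(1-\hat J)K_S .
\end{equation}
Extend $r$ and $\delta_0$ by continuity, and define $\delta=\delta_0X\Pi$, where
$\Pi$ is the spectral projection of $\Lambda$ for $[1,1/\tau]$. The bound on
$[\delta]_k$ follows from \eqref{eq:J}, the case $k=1$ of \eqref{eq:s}, and
$\|\Pi f\|_{-1}\le\tau^{-k}\|f\|_{-k}$.

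It remains to estimate the new error, beginning with the right-hand side of the
second equation in \eqref{eq:err}. For $g\in\Dc_U$, let $u$ be the first
component of $rg$, so that $\|u\|\le s(g)^{1/2}\le|s|_2^{1/2}\|g\|_{-2}$. For
$f\in\Dc_U$ we have $\ip{Kf}{u}=\ip{K_Sf}{rg}-\ip{Sf}{rg}$. By \eqref{eq:cross}
and duality,
\[
\|K^*u\|_{H^k(U)}\le C_k\big(|s|_k^{1/2}+[S]_k\big)s(g)^{1/2}.
\]
Also
\[
\ip{K_Sf}{(1-\hat J)rg}=\ip{f}{K^*(1-J_\tau)u}+\ip{(1-J_\tau)S^0f}{u}.
\]
Apply Lemma~\ref{lem:ucp} to the first term, and \eqref{eq:J} to the second.
Together with \eqref{eq:s}, this bounds the $|\cdot|_2$ norm of the error in
\eqref{eq:err} by $C_n\tau^n(1+[S]_{An})^2$, for a suitable fixed $A$.

Finally, on $\Dc_U$ we have $\delta_0-\delta=\eta$, where $\eta=\delta_0X(1-\Pi)$.
Both $\eta g$ and $rX(1-\Pi)g$ have norm at most
\[
C_n|s|_{n+5}^{1/2}\,\tau^{n+3}\|g\|_{-2}.
\]
Replacing $\delta_0$ by $\delta$ changes the error by
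$(K_S+\delta_0)^*\eta+\eta^*(K_S+\delta_0)-\eta^*\eta$. In the terms involving
$K$, we move $J_\tau$ from $\eta$ onto $Kf$ and use
$\|J_\tau Kf\|\le C\tau^{-3}\|f\|_{-2}$. In the others we use
$\|Sf\|+\|\delta_0f\|\le([S]_2+3|s|_2^{1/2})\|f\|_{-2}$. By \eqref{eq:s}, all
these terms obey the required bound once $A$ is increased to a larger fixed
value. $\square$

\begin{Prop}\label{prop:positive}
The form $\lambda$ is the restriction of a positive form $\lambda'$ on $\Dc$ for
which $\lambda'-\lambda_0$ is smooth.
\end{Prop}
\Proof Let $S_0=0$ and $\tau_{m+1}=\tau_m^{8A}$, with $\tau_0\le1/2$ to be
chosen. Define $S_{m+1}=S_m+\delta_m$ by applying Lemma~\ref{lem:step} to $S_m$
and $\tau_m$. Write $e_m=e_{S_m}$ and $b=1+|e_0|_2$.

Suppose $|e_j|_2\le b$ for all $j\le m$. If $m\ge1$, summing the first estimate
of the lemma gives $[S_m]_k\le2C_kb^{1/2}\tau_{m-1}^{-2k}$. The second estimate
then yields
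\begin{equation}\label{eq:decay}
|e_{m+1}|_2\le C'_n\tau_m^n\tau_{m-1}^{-4An}=C'_n\tau_m^{n/2}\qquad(n\ge1),
\end{equation}
with $C'_n$ independent of $m$ and $\tau_0$. The bound by $C_n'\tau_m^{n/2}$ also
holds for $m=0$, as $S_0=0$. Choosing $\tau_0$ so that $C'_2\tau_0\le1$, we
obtain $|e_{m+1}|_2\le b$. By induction, this bound holds for all $m$, and so
does \eqref{eq:decay}. It follows that
\[
[\delta_m]_k\le C_{k,n}\,\tau_{m-1}^{n/4-16Ak}\qquad(m\ge1),
\]
which is summable in $m$ if $n>64Ak$. Thus $S_m$ converges in every norm
$[\,\cdot\,]_k$ to a perturbation $S$, with values in the completed union of the
Hilbert spaces. By \eqref{eq:decay}, $e_S=0$, and we take $\lambda'=K_S^*K_S$.
$\square$

\subsection{Restoring the commutation relations}

{\noindent\em Proof of Theorem~\ref{thm:boundary}:} We must modify $\lambda'$ so
that the kernel of $\lambda'-\lambda_0$ becomes real. For real $f,g\in\Dc$,
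\[
2\,{\rm Im}\,\lambda'(f,g)=\ip{f}{(\Omega+c)g},\qquad\Omega(g_0,g_1)=(g_1,-g_0),
\]
where $c$ has a smooth, real, antisymmetric kernel vanishing on $U\times U$. Let
$R$ denote restriction to $U$, and let $\chi:\Sigma\to[0,1]$ be smooth and equal
to $1$ near $\overline U$. The operator $k=Rc\Omega^{-1}\chi\Ec$ maps $L^2(U)$
continuously into $C^\infty(\overline U)$. If $\supp\chi$ is close enough to
$\overline U$, then $\|k\|<1$ on $L^2(U)$, because $c$ vanishes on $U\times U$.
Then $(1+k)^{-1}=1-k(1+k)^{-1}$ is continuous on $C^\infty(\overline U)$, and
\[
Y=-\Omega^{-1}\chi\Ec(1+k)^{-1}Rc
\]
has a smooth real kernel. It vanishes on $\Dc_U$ and obeys $R(\Omega+c)Y=-Rc$.

The form $\lambda''=\lambda'((1+Y)\,\cdot\,,(1+Y)\,\cdot)$ is positive, extends
$\lambda$, and differs from $\lambda_0$ by a smooth kernel $w$. For real
$f\in\Dc_U$ and {\em any} real $g\in\Dc$,
\[
2\,{\rm Im}\,\lambda''(f,g)=\ip{f}{(\Omega+c)(1+Y)g}=\ip{f}{\Omega g}.
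\]
Hence the self-adjoint operator $G$ with kernel $-i\,{\rm Im}\,w$ vanishes on
$\Dc_U$. So does $|G|=(G^2)^{1/2}$, which is a real operator because $G^2$ is.
It is also smooth, since $G^2\le C_k^2\Lambda^{-4k}$ implies
$|G|\le C_k\Lambda^{-2k}$. Therefore
\[
\lambda''+G+|G|=\lambda_0+{\rm Re}\,w+|G|
\]
is positive, extends $\lambda$, and differs from $\lambda_0$ by a smooth real
kernel. It defines the required quasifree Hadamard state. $\square$

\section{Conclusion}

Local physical equivalence does not need the $C^*$-setting. In its exact form it
follows from the timeslice property alone when the spatial topology is trivial,
and it holds in every topology for the Hadamard states on the Wick polynomials of
the scalar field. On the other hand, it is not a consequence of simplicity, the
timeslice property and closure under operations. For general $*$-algebras it is
therefore an independent axiom, whose additional content concerns changes of
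topology.

Some questions remain. We have not treated fermionic or gauge fields in
nontrivial topology. In Theorem~\ref{thm:boundary}, staticity is needed for the
construction of $K$ and $J_\tau$ and the proof of Lemma~\ref{lem:ucp}; a version
of that lemma for time-dependent metrics would remove the restriction. We also
do not know whether an arbitrary Hadamard state on a diamond extends whenever
all its normal ordered $n$-point functions are smooth up to the boundary.

\appendix
\section{An estimate for positive-frequency data}\label{appx}

Here we prove Lemma~\ref{lem:ucp}. The main input is H\"older stability for the
elliptic Cauchy problem~\cite[Sect.~1.7]{ARRV}, in the following form. Let
$W\in H^1(\Gamma)$ solve ${\rm div}(a\nabla W)+bW=\phi$ on the cylinder
$\Gamma=(0,3)\times B(0,3)\subset\RR^d$, where $a$ is real, symmetric, uniformly
elliptic and Lipschitz, and $b$ is real and bounded. Suppose that $W$ has zero
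Cauchy data on a ball of radius $c_0$ contained in $\{0\}\times B(0,1)$. If
$\Gamma'$ is the ball of radius $1/2$ about $(1,0)$, then
\begin{equation}\label{eq:ARRV}
\|W\|_{L^2(\Gamma')}\le C\|\phi\|_{L^2(\Gamma)}^\theta
\big(\|\phi\|_{L^2(\Gamma)}+\|W\|_{L^2(\Gamma)}\big)^{1-\theta}.
\end{equation}
The constants $C$ and $\theta\in(0,1)$ depend only on $d$, $c_0$ and the bounds
on the coefficients.

The spectral subspace $L\le1$ is finite-dimensional and consists of smooth
functions, so the lemma is immediate there by \eqref{eq:J}. We may therefore
assume that $u$ is orthogonal to it. Put $F(y)=e^{-y\Lambda}\Lambda^{-1/2}u$ for
$y\ge0$. Then
\[
(\partial_y^2-L)F=0,\qquad K^*e^{-y\Lambda}u=2^{-1/2}(F,i\partial_yF),\qquad
\|F\|_{H^1((0,1)\times\Sigma)}\le C\|u\| .
\]
We claim that, for a fixed $A_0$, all derivatives of $F$ of order at most $n+3$
are bounded on $(0,\infty)\times U$ by
$C_n(\|u\|+\|K^*u\|_{H^{A_0n}(U)})$. Normalise the quantity in parentheses to be
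$1$. Only small $y$ requires an argument.

Let $a_0,a_1$ be the extensions by $\Ec$ of $F(0)|_U$ and $\partial_yF(0)|_U$.
For an integer $p\ge1$, to be chosen, put
\[
F_p(y)=\sum_{j<p}\Big(\frac{y^{2j}}{(2j)!}L^ja_0
+\frac{y^{2j+1}}{(2j+1)!}L^ja_1\Big),\qquad W=F-F_p .
\]
Provided that $A_0n\ge2p+n+3+d$, the functions $a_0,a_1$ are bounded in
$C^{2p+n+3}$, and $F_p$ is bounded in $C^{n+3}$ for $y\le1$. The function $W$ has
zero Cauchy data on $\{0\}\times U$, and
\[
(\partial_y^2-L)W=\frac{y^{2p-2}}{(2p-2)!}L^pa_0+\frac{y^{2p-1}}{(2p-1)!}L^pa_1 .
\]

Fix $x\in U$ and a small $r>0$. As $U$ has smooth boundary, $U\cap B(x,r)$
contains a ball of radius $c_0r$, with $c_0>0$ independent of $x$ and $r$. Take
normal coordinates at $x$, and rescale these and $y$ by $r$. The equation for $W$
then has the form required in \eqref{eq:ARRV}, with coefficients bounded
uniformly in $x$ and $r$, together with their derivatives. The rescaled source is
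$O(r^{2p})$ in $C^{n+3}(\Gamma)$, and the rescaled $W$ is $O(r^{-d/2})$ in
$L^2(\Gamma)$. Hence \eqref{eq:ARRV} and interior elliptic estimates give, in the
original coordinates,
\[
|\partial^\alpha W(r,x)|\le C_{n,p}\,r^{2p\theta-d/2-|\alpha|}
\qquad(|\alpha|\le n+3).
\]
The exponent $\theta$ does not depend on $p$ or $n$. Choose the least $p$ with
$2p\theta\ge n+3+d/2$. This grows linearly with $n$, so a single $A_0$ serves for
all $n$, and the claim follows.

Finally, $J$ extends holomorphically to the right half-plane. It is smooth and
rapidly decreasing, with all its derivatives, on the closed half-plane, and
$J-1$ vanishes to infinite order at $0$. By the Paley--Wiener theorem,
\[
J(x)=\int_0^\infty\varrho(y)e^{-yx}\,dy,\qquad
\int_0^\infty\varrho(y)\,dy=1,\qquad\int_0^\infty y^k\varrho(y)\,dy=0\quad(k\ge1),
\]
with $\varrho$ rapidly decreasing. (Kernels with these moment conditions are
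familiar from Stein's extension theorem~\cite[Ch.~VI]{Stein}.) Thus
\[
K^*(1-J_\tau)u=2^{-1/2}\int_0^\infty\varrho(y)
\Big[(F,i\partial_yF)(0)-(F,i\partial_yF)(\tau y)\Big]dy .
\]
Restrict to $U$ and expand the bracket by Taylor's formula. The polynomial part
integrates to zero, while the remainder has $H^2(U)$ norm at most $C_n(\tau y)^n$
by the claim. This proves the lemma. $\square$

\end{document}
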